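# A Classification of Planar Bipartite Holant Problems with Symmetric Complex Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify $\operatorname{Pl\text{-}Holant}(F\mid G)$ for all finite sets $F,G$ of symmetric Boolean signatures with complex algebraic values. The arities are arbitrary, and neither side is assumed to contain an equality, a unary signature, or a binary signature. The problem is #P-hard unless a limit of holographic transformations carries the pair into one of eight families. Seven families have known polynomial-time algorithms. In the eighth, planarity forces a system of exact-weight constraints to have at most one solution. These problems lie in $\mathrm{FP}^{\mathrm{NP}}$, and we place them in FP above an explicit degree threshold. This yields new problems that are easy on planar graphs and #P-hard on general graphs. The eighth family does not occur on regular bipartite graphs, where we obtain a decidable FP versus #P-hard dichotomy in every degree. The proof rests on the fact that planar networks span all invariants of symmetric Boolean signatures.

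## 1. Introduction and the classification

A holographic algorithm evaluates a planar bipartite network by changing basis on its two sides in dual ways [2]. A basic question is which such networks can be evaluated in polynomial time, by this method or any other. For symmetric Boolean signatures, Cai, Fu, Guo, and Williams answered it when any two signatures may be adjacent [3].

A prescribed bipartition removes most of the usual gadgets. If every arity is divisible by $d\ge3$, no gadget is a unary or binary signature for either side. Liu [1] overcame this for one complex ternary signature against ternary equality, on general graphs. His reduction splits a rank-one matrix into two unaries and collects the unwanted factors from all over the instance, which destroys planarity. Cai and Fan [5] treated the planar version of that problem for rational weights.

We treat arbitrary finite sets of symmetric signatures on both sides, on planar graphs.

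### 1.1 The input problem and the computational model

Let $V=\overline{\mathbb Q}^{\,2}$, with basis $e_0,e_1$. A symmetric signature of arity $n\ge1$ is written $f=[f_0,\ldots,f_n]$, where $f_w$ is its value at Hamming weight $w$. A *pair* $(F\mid G)$ consists of finitely many left signatures, regarded as symmetric tensors over $V$, and finitely many right signatures, regarded as symmetric tensors over $V^*$. Zero signatures are discarded whenever they arise.

An instance $\Omega$ of $\operatorname{Holant}(F\mid G)$ is a bipartite multigraph. Each left vertex carries a member of $F$ and each right vertex a member of $G$, with arity equal to the degree. Its value is
$$Z(\Omega)=\sum_{\sigma:E\to\{0,1\}}\ \prod_v f_v(\sigma|_{E(v)}).$$
The prefix $\operatorname{Pl}$ restricts to planar multigraphs. The pair is fixed, arithmetic is exact in a fixed number field, and reductions are polynomial-time Turing reductions.

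The group $\operatorname{GL}(V)$ acts on pairs, and $Z(\Omega)$ is an invariant polynomial in the entries. A *limit* of a pair is any point in the Zariski closure of its orbit. All limits, including all changes of basis, give the same value on every instance.

Each orbit closure contains exactly one closed orbit. By the Hilbert–Mumford theorem [13], a nonclosed orbit reaches it as follows. In some basis there is a rational $\theta$ such that each left signature of arity $n$ vanishes below weight $\theta n$ and each right signature of arity $n$ vanishes above weight $\theta n$. One then erases all entries of weight different from $\theta n$.

### 1.2 The classification

We use the following kinds of signatures.

- A signature is *degenerate* if it is a tensor power of a unary.
- A *generalized equality* is $[\alpha,0,\ldots,0,\beta]$. It is a *weighted equality* if $\alpha\beta\ne0$.
- An *affine* signature is a constant times $i^{Q(x)}$ on an affine subspace of $\mathbb F_2^n$, and zero elsewhere. Here $Q$ is an integer quadratic polynomial with even cross terms.
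- A symmetric *matchgate* signature vanishes at all weights of one parity, and its other entries have the form $\alpha^m,\alpha^{m-1}\beta,\ldots,\beta^m$.

The first seven conditions on a pair are these.

1. Every signature in $G$ is degenerate.
2. Every nondegenerate signature is binary.
3. Every signature is of product type: degenerate, a generalized equality, or a multiple of $[0,1,0]$.
4. Every signature is affine.
5. Nondegenerate left signatures have the form $[*,*,0,\ldots,0]$, and nondegenerate right signatures have the form $[0,\ldots,0,*,*]$.
6. Every signature is a matchgate signature.
7. Apart from generalized equalities, left signatures are multiples of $[0,1,0,\ldots,0]$ and right signatures are multiples of $[0,\ldots,0,1,0]$. Some integer $k\ge5$ divides the arity of every weighted equality.

The eighth condition needs more notation. An entry $f_w$ is a *middle entry* if $0<w<n$. A signature is *exact of shape $(p,q)$* if $p,q\ge1$, its arity is $p+q$, and $f_q$ is its only nonzero entry. A pair is *exact* if $G$ contains a weighted equality, $F$ contains an exact signature, and every signature other than the exact members of $F$ is a generalized equality.

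For any pair, let $L\subseteq\mathbb Z^2$ be generated by the points $(n-w,w)$, over all nonzero entries of all signatures. For an exact pair, $\mathbb Z^2/L$ is finite. Put $\gamma=(1,1)$ and
$$C=\{(x,y)+L:\ 0\le x<p,\ 0\le y<q\text{ for some shape }(p,q)\text{ in }F\}.$$
Let $J$ be the supremum of the lengths $j$ of progressions $z,z+\gamma,\ldots,z+(j-1)\gamma$ contained in $C$. Since $(p,q)\in L$,
$$C=-\gamma-C,\qquad J\ge2\min(p,q).\tag{1}$$
For the inequality, use the points $i\gamma$ with $-\min(p,q)\le i<\min(p,q)$.

An exact pair is *rigid* if every connected planar instance containing an exact vertex has at most one assignment of nonzero weight.

8. The pair is exact and rigid, and every weighted equality in $G$ has arity greater than $2J$.

A pair has *type $j$* if one of its limits satisfies condition $j$, possibly after exchanging the two sides.

**Theorem A (symmetric bipartite classification).** *Let $F,G$ be finite sets of symmetric Boolean signatures with complex algebraic values.*

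*(a) $\operatorname{Pl\text{-}Holant}(F\mid G)$ is in FP for types 1–7, is in $\mathrm{FP}^{\mathrm{NP}}$ for type 8, and is #P-hard for every other pair.*

*(b) $\operatorname{Holant}(F\mid G)$ is in FP for types 1–5 and is #P-hard for every other pair.*

**Theorem B (a new planar tractable family).** *Let $(F\mid G)$ be an exact pair, and let $k$ be the greatest common divisor of the arities of its weighted equalities. If $k\ge7J$, the pair is rigid and $\operatorname{Pl\text{-}Holant}(F\mid G)$ is in FP.*

Unless the polynomial hierarchy collapses, Theorem A identifies exactly the #P-hard planar problems. It falls short of an FP dichotomy in one place. For exact pairs with $k<7J$, we do not know whether rigidity implies membership in FP, or how to decide rigidity in general. When all weighted equalities have one arity $k$, the unresolved range is $2J<k<7J$.

### 1.3 Regular graphs and the cubic case

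**Corollary A.1 (regular bipartite dichotomy).** *Suppose all signatures have the same arity, or all have arity at most four. Then $\operatorname{Pl\text{-}Holant}(F\mid G)$ is in FP for types 1–7 and is #P-hard otherwise. The criterion is decidable.*

*Proof.* By (1), condition 8 requires an arity greater than four.

Now let an exact pair have common arity $n$. Take a shape $(p,q)$ and put $d=\gcd(p,q)\le n/2$. Since $L$ contains $(n,0)$, $(0,n)$ and $(p,q)$, it contains $(d,-d)$. Let $0\le i<d\lfloor n/2d\rfloor$ and write $i=di'+i_0$ with $0\le i_0<d$. Then $2i'\le n/d-2$, so $2i'=x+y$ with $0\le x<p/d$ and $0\le y<q/d$. Hence $i\gamma\equiv(dx+i_0,dy+i_0)$ lies in $C$. The symmetry in (1) gives
$$J\ge2d\lfloor n/2d\rfloor\ge n-d\ge n/2,$$
so condition 8 fails.

For given arities, conditions 1–7 define constructible sets. Elimination decides whether an orbit closure meets one of them. ∎

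**Corollary A.2 (the planar form of [1]).** *Let $f$ be a complex algebraic symmetric ternary signature. Then $\operatorname{Pl\text{-}Holant}(f\mid=_3)$ is in FP if, for some $\omega^3=1$, the signature $[f_0,\omega f_1,\omega^2f_2,f_3]$ is degenerate, a generalized equality, affine, or one of*
$$[\alpha,\beta,\beta,\alpha],\qquad[\alpha,\beta,-\beta,-\alpha],\qquad[\alpha,-\alpha-\beta,\alpha+2\beta,-\alpha-3\beta].$$
*Otherwise it is #P-hard.*

*Proof.* Assume $f$ is nondegenerate. As a cubic form, $=_3$ has distinct roots, so in every basis it has a nonzero entry of weight at least two. A nonclosed orbit therefore requires $\theta=2/3$. This says that $f$ has a double linear factor $u$ with $u_0^3+u_1^3=0$, which is the last displayed family. Its limit has entries only at weight two and satisfies condition 6.

For a closed orbit, only conditions 3, 4, and 6 can hold. Up to scalars, the matrices preserving the line of $=_3$ are generated by the bit swap and $\operatorname{diag}(1,\omega)$. Condition 3 makes $f$ a generalized equality.

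A nondegenerate symmetric affine ternary signature is carried to a multiple of $=_3$ by a basis change preserving the affine class; see the list in [3, Section 2]. Thus condition 4 gives the affine case.

For ternary signatures, condition 6 says that both are eigenvectors of a common nonscalar involution. This gives the first two displayed families. ∎

### 1.4 Relation to earlier dichotomies

The closest planar results are [3] and [5]. We use the classification in [3] as an input. Its authors also identify planar #CSP with variable degrees divisible by $d\ge3$ as a difficult case that their proof avoids. Theorem A applies to every finite set of permitted variable degrees. The theorem of Cai–Fan [5] is the rational case of Corollary A.2. Their additional tractable family is explained by passing to a limit, and Lemma 6 takes the place of their three-way edge matching theorem.

Other planar classifications concern Boolean #CSP [15], the eight-vertex model [16], and nonnegative graph homomorphisms [17]. Without symmetry, planar bipartite tractability is undecidable already on two values, according to [18].

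On general graphs, the cubic results [6, 7, 1] are now accompanied by dichotomies for all Boolean Holant problems [8] and for every finite domain [9]. Those results do not classify planar problems. Our main assertion is Theorem A(a). Part (b) comes from the same proof, and it recovers the theorem of [1] without computer certificates.

Several tools are borrowed.

- Orbit closures in Holant theory appear in Cai–Young [10].
- The nonplanar form of Lemma 3 and the closure form of interpolation appear in Zhou [9, Section 2].
- The straightening step in Lemma 2 is classical [11, 12]. We add the observation that in dimension two it produces planar networks.
- Splitting a straddled matrix is due to Fan–Cai [6], and extracting tensor factors to Lin–Wang [19].
- Lemma 8(b) is a bipartite analogue of the redundant-matrix argument of [4].

### 1.5 Proof organization and notation

A port of a tensor is an *output* if it corresponds to $V$, and an *input* if it corresponds to $V^*$. Every edge joins an output to an input. A planar gadget is drawn in a disc with its dangling ports on the boundary. It may be disconnected. We identify one-input, one-output tensors with matrices.

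The aim is to simulate a *turn pair*. This is a tensor $b\otimes c$ in which $b$ is an invertible symmetric binary with two adjacent outputs and $c$ is an invertible binary with two inputs. A turn pair removes the bipartition (Section 3), after which [3] applies.

Section 2 supplies the gadgets. Section 4 treats the case in which no rank-one matrix can be simulated. Section 5 treats the opposite case and reduces it to exact pairs. Section 6 treats exact pairs, and Section 7 assembles the proof.

### 1.6 Polynomial-time algorithms

In the ordinary problem $\operatorname{Holant}(\mathcal F)$, any two signatures may be adjacent.

**Theorem 1 (Cai–Fu–Guo–Williams [3]; Cai–Guo–Williams [4]).** *Let $\mathcal F$ be a finite set of symmetric signatures. Then $\operatorname{Pl\text{-}Holant}(\mathcal F)$ is in FP in the following cases and is #P-hard otherwise.*

*(i) Every nondegenerate signature is binary.*

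*(ii) For some invertible $T$, the set $T^{-1}\mathcal F\cup\{T^{\mathsf T}T\}$ lies in the product, affine, or matchgate class.*

*(iii) For some $T$ with $T^{\mathsf T}T=[0,1,0]$, the set $T^{-1}\mathcal F$ meets the requirements on left signatures in condition 5 or in condition 7.*

*(iv) For some such $T$, each member of $T^{-1}\mathcal F$ is a binary $[*,*,0]$ or is supported on weights below half its arity.*

*The same holds for $\operatorname{Holant}(\mathcal F)$ with the matchgate class and condition 7 omitted.*

Apply the basis change $T^{-1}$ to $(\mathcal F\mid\mathcal F)$. The new right signatures are the new left signatures with $T^{\mathsf T}T$ attached at each port. The classes in (ii) are closed under this operation, and in (iii) and (iv) it reverses each signature. In (iv), the limit with $\theta=1/2$ satisfies condition 2. Hence in every easy case $(\mathcal F\mid\mathcal F)$ has one of the types 2–7, and one of the types 2–5 for general graphs. These types pass to subpairs.

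Conversely, under conditions 2, 3, 4, and 6, a bipartite instance is an ordinary instance covered by (i) or (ii). Under conditions 5 and 7, reverse the right signatures and put $[0,1,0]$ on each edge to reach (iii). Under condition 1 the instance falls apart into stars. Under condition 8, components without exact vertices are of product type, and an NP oracle finds the only possible nonzero term of every other component.

*Proof of Theorem B.* Contract each connected set of generalized equality vertices to a single *variable*, and call the exact vertices *constraints*. Variables meeting no constraint are evaluated directly and removed. A variable containing a generalized equality with a zero endpoint is fixed at the start. Every other variable has degree a positive multiple of $k$.

Repeatedly examine one constraint. If all its solutions consistent with the fixed variables agree on an unfixed variable, fix that variable. Return zero on a contradiction. When nothing changes, evaluate the resulting assignment if all variables are fixed, and return zero otherwise.

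To prove correctness and rigidity, suppose a solution $\sigma$ exists and a set $U$ of $N\ge1$ variables remains unfixed. Draw parallel edges side by side. A constraint meeting $U$ meets at least two of its members. Each of them can take both values there, so its multiplicity is at most $\min(p,q)\le J/2$.

Suppose $t$ constraints meet at least three members of $U$, and count their $I$ incidences with $U$ without multiplicity. Planarity gives $3t\le I\le2(N+t)$, so $I\le6N$. These constraints contribute at most $3NJ$ to the total degree of $U$.

A constraint meeting exactly two members of $U$ meets them with a common multiplicity $j$ and forces them to differ. Regard it as an edge of weight $j$ in a plane multigraph $X$ on $U$. The assignment $\sigma$ shows that $X$ is bipartite.

Let $z=(x,y)$ count the zeros and ones on the edges that this constraint sends to fixed variables on one side. Then $x\le p-j$ and $y\le q-j$, so $z,\ldots,z+(j-1)\gamma$ lie in $C$. The count on the other side is congruent to $-z-j\gamma$ modulo $L$.

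Suppose two edges of $X$ bound a digon face containing no member of $U$. The count of zeros and ones at each variable or constraint inside it lies in $L$. Therefore the two counts entering the digon sum to an element of $L$. Thus a run of parallel edges separated by such digons gives a single progression in $C$, and has total weight at most $J$.

Euler's formula for a bipartite plane multigraph without empty digons shows that there are fewer than $2N$ runs. Hence
$$kN<2\cdot2NJ+3NJ=7NJ,$$
a contradiction. ∎

## 2. Planar networks span the invariants

From now on, replace the pair by a limit with closed orbit. Let $H\le\operatorname{GL}(V)$ be the subgroup fixing all its signatures. This group is reductive by Matsushima's theorem [13]. A tensor is *invariant* if $H$ fixes it, and *semi-invariant* if $H$ fixes its line. This section shows that planar networks detect every nonzero invariant tensor in a product of symmetric powers.

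**Lemma 2 (Two-page expansion).** *Let a bipartite network with symmetric signatures have left vertices $l_1,\ldots,l_s$ and right vertices $r_1,\ldots,r_t$. Place them on a line in the order*
$$l_s,\ldots,l_1,r_1,\ldots,r_t.$$
*As a polynomial in the signatures, its value is an integer combination of values of networks on the same vertices whose edges are noncrossing arcs above or below the line.*

*Proof.* Number the outputs vertex by vertex, starting at $l_1$, and likewise number the inputs starting at $r_1$. The edges form a permutation $\pi$.

Suppose $i<j<k$ and $\pi(i)>\pi(j)>\pi(k)$. Since $\bigwedge^3V=0$, the alternating sum over the six ways to connect these three outputs and three inputs vanishes. This expresses the value for $\pi$ through five lexicographically smaller permutations. By induction, it suffices to consider permutations with no decreasing subsequence of length three.

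Such a permutation is the union of two increasing subsequences, namely its left-to-right maxima and its remaining terms. The edges of an increasing subsequence form nested arcs. Draw one family above the line and the other below. The resulting order of edges at a vertex does not matter, because the signature is symmetric. ∎

Let $W_1,\ldots,W_r$ be symmetric powers of $V$ or $V^*$. A *test* is a closed plane network with $r$ marked vertices, together with an arc that passes through the marked vertices and otherwise avoids the network. The marked vertices receive elements of $W_1,\ldots,W_r$, and the others carry signatures of the pair. A test defines a linear form on $W=W_1\otimes\cdots\otimes W_r$.

**Lemma 3 (Planar detection).** *Tests span the invariant linear forms on $W$. In particular, every nonzero invariant element of $W$ has nonzero value on some test.*

*Proof.* An invariant form $\lambda$ defines the equivariant regular map $g\cdot(F\mid G)\mapsto g\lambda$ on the orbit. The orbit is closed, so this map extends polynomially to the space of all pairs with the same arities. The Reynolds operator makes the extension equivariant.

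By the first fundamental theorem for $\operatorname{GL}(V)$ [13], the extension is a linear combination of networks with $r$ marked vertices. Apply Lemma 2, numbering the marked vertices first on each side. They are then consecutive on the line, and a segment of the line is the required arc. The last assertion follows from complete reducibility of $H$. ∎

Deleting a thin neighborhood of the arc leaves a planar gadget on the sphere. If $r\le2$, the ports facing each marked vertex are consecutive. If the marked vertices are unaries, they occur around the gadget in some order that we do not control.

## 3. Interpolation and removal of the bipartition

This section defines the tensors available to our reductions. It then shows that a turn pair suffices to apply Theorem 1.

### 3.1 Simulated tensors

**Lemma 4 (Interpolation).** *Let a tensor $M$ be a square matrix whose copies compose in a planar chain. Let $X$ be an algebraic point in the Zariski closure of $\{cM^j:c\in\overline{\mathbb Q},\ j\ge1\}$. Adding $X$ to a planar problem containing $M$ does not increase its complexity.*

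*Proof.* The value of an instance with $N$ copies of $X$ is linear in the vector $\nu(X)$ of degree-$N$ monomials in its entries. This vector has length $D=N^{O(1)}$.

The vectors $\nu(M^j)$ are successive images under one linear map, so those with $j\le D$ span all of them. Their span contains $\nu(X)$, since membership is a closed condition. Solve for the coefficients and query the instances with $M^j$ in place of $X$. All numbers have polynomial length in a fixed number field. ∎

We use four standard properties of this closure.

- If $M=M_0\oplus0$ with $M_0$ invertible, it contains $I\oplus0$ and $M_0^{-1}\oplus0$.
- If in addition $M_0$ is $2\times2$ and has no scalar power, it contains a rank-one matrix.
- If $M$ is invertible and diagonalizable with two distinct eigenvalues whose ratio is not a root of unity, it contains every combination of the two spectral projectors.
- If $M$ has a simple eigenvalue of strictly largest modulus, it contains the corresponding projector.

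Let $\mathcal S$ be the smallest set of tensors containing the pair and closed under planar gadgets, algebraic scalar multiples, and the operation in Lemma 4. Any finite subset of $\mathcal S$ can be simulated simultaneously. By induction, every member of $\mathcal S$ is invariant, and $\mathcal S$ is closed under reflection.

Let $\Gamma$ be the set of one-input, one-output members of $\mathcal S$. Lemma 3 with two marked unaries gives
$$\operatorname{span}\Gamma=\operatorname{End}(V)^H.\tag{2}$$

**Lemma 5 (Unary factors).** *Suppose $t\in\mathcal S$ has a unary tensor factor $u$ and occurs in a closed planar network over $\mathcal S$ with nonzero value. Then $\Gamma$ contains a rank-one matrix with factor $u$. In particular, this holds if the pair contains a tensor power of $u$.*

*Proof.* Cut the edge at the port carrying $u$. The resulting matrix has $u$ as a factor and has nonzero trace. For the last assertion, close the signature by Lemma 3. ∎

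### 3.2 Turn pairs

**Lemma 6 (Removal of the bipartition).** *If $\mathcal S$ contains a turn pair, then in a suitable basis*
$$\operatorname{Pl\text{-}Holant}(F\cup G)\le_T\operatorname{Pl\text{-}Holant}(F\mid G).$$

*Proof.* Let $b\otimes c$ be the turn pair. Joining an output to the adjacent input gives an invertible member of $\Gamma$. Attaching its inverse to a port of $c$ replaces $c$ by $b^{-1}$. Choose the basis so that $b=[1,0,1]$.

Given an ordinary instance, subdivide each edge between two left signatures by $b^{-1}$, and each edge between two right signatures by $b$. Suppose the copies of $b$ outnumber those of $b^{-1}$ by $m\in\mathbb Z$.

The tensor $b$ is semi-invariant with some character $\chi$, so the value is zero unless $\chi^m=1$. If $\chi$ has finite order $e$, Lemma 3 gives a fixed planar network of nonzero value containing exactly $e$ copies of $b$. It gives another containing $e$ copies of $b^{-1}$. By adding disjoint copies of one of these networks, we may assume $m=0$.

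Assign every copy of $b$ or $b^{-1}$ to an incident face. Process a spanning tree of the dual graph from the leaves toward the root. To correct the imbalance of a face, insert $b$ and $b^{-1}$ in series on the edge separating it from its parent, assigning one to each face, and repeat as needed. The value is unchanged, and the size remains polynomial. Since $m=0$, the root face also ends up balanced.

In each face, lead the assigned vertices by disjoint arcs to a small disc. The two kinds are equally numerous, so they have a noncrossing matching there. Each matched couple is one copy of $b\otimes b^{-1}$. ∎

## 4. The case without a rank-one matrix

Throughout this section, $\mathcal S$ has no turn pair and $\Gamma$ has no rank-one matrix. By Lemmas 4 and 5, the nonzero members of $\Gamma$ form a group in which every element has a scalar power, and every signature is nondegenerate. We examine operators on two wires. Rank one is impossible, rank three gives hardness, and rank two forces product type.

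**Proposition 7.** *Under these assumptions, either the planar problem is #P-hard or condition 2 or 3 holds in some basis.*

Draw an operator on $V\otimes V$ with two outputs on top and two inputs below. Let $\Sigma^+$ consist of the operators in $\mathcal S$ with image in $\operatorname{Sym}^2V$. Let $\Sigma\subseteq\Sigma^+$ consist of those that are also symmetric in their inputs.

The *horizontal map* $\widehat T$ of an operator $T$ sends $Y\in\operatorname{End}(V)$ to the matrix obtained by joining the two eastern ports of $T$ through $Y$. It determines $T$. Placing operators in a row, with alternate ones upside down, composes their horizontal maps. A row of odd length has the port pattern of $T$. A row of even length has alternating inputs and outputs, and is a square matrix in the sense of Lemma 4.

### 4.1 Ranks one and three

**Lemma 8.** *(a) No member of $\Sigma^+$ has rank one. (b) If a member of $\Sigma^+$ is invertible on $\operatorname{Sym}^2V$, the planar problem is #P-hard.*

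*Proof.* (a) Suppose $0\ne b\otimes c\in\Sigma^+$. Closing either side shows that $bc$ and $bc^{\mathsf T}$ lie in $\Gamma$. If either is nonzero, it is invertible, and $b\otimes c$ is a turn pair. Otherwise $b=u\otimes u$ for some $u$, and $cu=c^{\mathsf T}u=0$. Then $c$ is symmetric too. Lemmas 3 and 5 give a rank-one member of $\Gamma$, a contradiction.

(b) Interpolation gives a projector $E\in\mathcal S$ onto $\operatorname{Sym}^2V$. Let $S$ exchange the tensor factors, and let $\varepsilon=e_0\otimes e_1-e_1\otimes e_0$. The kernel of $E$ is spanned by $(X\otimes I)\varepsilon$ for some $X$ with trace one. Therefore
$$E=I-(X\otimes I)(I-S).$$

Closing the western side gives $Y=I+X\in\Gamma$. This matrix is nonzero, so it is diagonalizable with eigenvalues of equal modulus. Thus we may take $X=\operatorname{diag}(x,1-x)$ with $x=\frac12+iy$ and $y$ real. The nonzero eigenvalues of $E(Y\otimes I)E$ are
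$$1+x,\qquad 2-x,\qquad 1+2x(1-x)=\tfrac32+2y^2.$$
The first two have modulus $\sqrt{9/4+y^2}$. If $y\ne0$, the third strictly dominates, and its projector contradicts (a). Hence $2E=I+S$.

The horizontal map of $I+S$ is $Y\mapsto Y+\operatorname{tr}(Y)I$, so a row of two copies has eigenvalues $9$ and $1$. By Lemma 4, $\mathcal S$ contains the tensor with alternating ports whose horizontal map is $Y\mapsto Y+\operatorname{tr}(Y)I$. This tensor is the sum of the two noncrossing pairings of its ports.

Put it at every vertex of the medial graph of a connected plane graph $K$, oriented by a checkerboard coloring of the faces. The pairings correspond to subsets $A\subseteq E(K)$. If $(V(K),A)$ has $\kappa(A)$ components, there are $2\kappa(A)+|A|-|V(K)|$ loops. The value is therefore
$$\sum_A2^{\,2\kappa(A)+|A|-|V(K)|}=2\operatorname{Tutte}(K;3,3),$$
which is #P-hard on planar graphs [14]. ∎

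For the rest of the section, assume the hypothesis of Lemma 8(b) never holds, even after exchanging the sides. Every nonzero member of $\Sigma$ then has rank two.

### 4.2 Rank two gives an equality

View $\varepsilon$ as a matrix. The maps $b\mapsto b\varepsilon$ and $c\mapsto\varepsilon^{-1}c$ identify $\operatorname{Sym}^2V$ and $\operatorname{Sym}^2V^*$ with the traceless matrices, and turn contraction into the trace form.

For a nonzero traceless $a$, the matrices anticommuting with $a$ are exactly the traceless matrices orthogonal to it. Call this plane $a^\perp$. Since $a^{\mathsf T}\varepsilon=-\varepsilon a$, it corresponds on the two sides to the full solution sets of
$$ab=ba^{\mathsf T}\qquad\text{and}\qquad ca=a^{\mathsf T}c.\tag{3}$$

A nonzero $T\in\Sigma$ has *axes* $(a,a')$ if on $\operatorname{Sym}^2V$ its image is $a^\perp$ and its kernel is spanned by $a'$. A product of two rank-two operators on a three-dimensional space is nonzero. Such a product in $\Sigma$ must have rank two, so
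$$\operatorname{tr}(a_1'a_2)\ne0\quad\text{for any two pairs of axes }(a_1,a_1'),\ (a_2,a_2').\tag{4}$$

Writing $T=\sum_ib_i\otimes c_i$ gives $\widehat T(Y)=\sum_ib_iY^{\mathsf T}c_i^{\mathsf T}$. By (3), a nonzero operator $T\in\mathcal S$ belongs to $\Sigma$ with axes $(a,a')$ if and only if
$$\widehat T(Ya)=a\widehat T(Y),\qquad\widehat T(a'Y)=\widehat T(Y)a'\qquad\text{for all }Y.\tag{5}$$

**Lemma 9.** *Let $T\in\Sigma$ have axes $(a,a')$. Then $a$ can be scaled so that $a^2=I$, and*
$$Q_a=\tfrac12(I+a\otimes a)\in\Sigma.$$

In an eigenbasis of $a$, the operator $Q_a$ is the equality on four ports.

*Proof.* It suffices to find $T_1\in\Sigma$ with second axis $a$. Then (4) gives $\operatorname{tr}(a^2)\ne0$, and $TT_1$ has axes $(a,a)$. Interpolation gives the projector onto $a^\perp$ along $a$, which is $Q_a$. If $a'$ is proportional to $a$, take $T_1=T$. Assume from now on that they are independent.

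Under conjugation, $H$ scales $a$ and $a'$ by characters that are mutually inverse by (4). So $H$ centralizes the nonscalar matrix $aa'-a'a$. It is therefore commutative and, being reductive, diagonalizable. There are two possibilities:

- $H$ consists of scalars.
- $H$ is a nonscalar diagonal group. Then $aa'-a'a$ is diagonal, and $a,a'$, which are orthogonal to it, span the off-diagonal matrices.

Let $W$ be the image of $\widehat T$. By (5), $aW\subseteq W$ and $Wa'\subseteq W$. By (2) and complete reducibility, $W\cap\Gamma$ spans $W^H$. Reflection symmetry gives $T\in W\otimes W$. An operator $Y\otimes Y$ never has rank two, so $\dim W\ge2$.

*Dimension four.* Invert a row of two copies of $T$ and append a third copy. This gives $T_1\in\mathcal S$ with $\widehat T_1=\widehat T^{-1}$. By (5), its axes are $(a',a)$.

*Dimension two.* We first check that $W^H\ne0$. Otherwise $H$ is nonscalar and $W$ is the off-diagonal space. But then $aW$ contains a nonzero diagonal matrix, contrary to $aW\subseteq W$.

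Thus $W$ contains an invertible $\Theta\in\Gamma$. Both $\{\Theta,a\Theta\}$ and $\{\Theta,\Theta a'\}$ are bases of $W$, so $\Theta a'\Theta^{-1}$ is proportional to $a$. Take $T_1=T(\Theta^{-1}\otimes\Theta^{-1})$.

*Dimension three is impossible.* The orthogonal complement of $W$ in $\operatorname{End}(V)$ is a line stable under right multiplication by the nonscalar $a$. It is therefore spanned by a rank-one matrix $R$.

If $H$ is scalar, choose a nonzero $\Theta\in W\cap\Gamma$. Then $\Theta^{-1}W$ is the algebra of triangular matrices in some basis, and it is spanned by members of $\Gamma$. Their group commutators are unipotent with a scalar power, hence trivial. But commuting matrices cannot span this algebra.

If $H$ is nonscalar, then $R$ is a multiple of a matrix unit, because it is semi-invariant. If $R$ is diagonal, $W^H$ is spanned by a rank-one matrix, which would lie in $\Gamma$. If $R$ is off-diagonal, $W$ is a space of triangular matrices containing $I$. It then contains $a$ and $a'$, which span the off-diagonal matrices. Both alternatives are contradictory. ∎

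### 4.3 Uniqueness of the equality

**Lemma 10.** *If $a,a'$ are traceless involutions with $Q_a,Q_{a'}\in\Sigma$, then $a'=\pm a$.*

*Proof.* Suppose not. Write $\langle x,y\rangle=\frac12\operatorname{tr}(xy)$ and $\tau=\langle a,a'\rangle$. By (4), $\tau\ne0$. Put $n=a'-\tau a\ne0$.

On $a^\perp$, the operator $Q_aQ_{a'}Q_a$ is $x\mapsto x-\langle x,n\rangle n$. It is not the identity, and its eigenvalues are $1$ and $\tau^2$. By Lemmas 4 and 8(a), it has a scalar power. Hence $\tau^2$ is a root of unity different from one.

The horizontal map of $Q_a$ is the orthogonal projection onto $\operatorname{span}(I,a)$. So the row $Q_a,Q_{a'},\ldots,Q_a$ of length $2j+1$ equals
$$\tfrac12(I+\tau^{2j}a\otimes a).$$
If $\tau^2$ has even order, one of these rows gives $I-a\otimes a\in\mathcal S$. If its order is odd, the ratio $(1+\tau^2)/(1-\tau^2)$ is purely imaginary and different from $0,\pm i$. It is not a root of unity, and interpolation gives the same conclusion.

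On $\operatorname{Sym}^2V$, the operator $I-a\otimes a$ is twice the orthogonal projection onto the line of $a$. Since $Q_{a'}a\ne0$, the operator $Q_{a'}(I-a\otimes a)Q_{a'}$ has rank one. This contradicts Lemma 8(a). ∎

*Proof of Proposition 7.* Suppose condition 2 fails. After exchanging sides, some $f\in F$ has arity at least three. The set $G$ is nonempty, since otherwise the orbit would not be closed.

First suppose that joining any left signature to any right signature by two edges gives zero. The binary contractions of a nondegenerate symmetric signature of arity at least three span a space of dimension at least two. Those of all right signatures are orthogonal to the contractions of $f$, so they span a line. Thus $G$ consists of multiples of one invertible binary. In a basis where this binary is $[0,1,0]$, our supposition says that left signatures have no nonzero middle entry. This is condition 3.

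Otherwise, some such double contraction is a nonzero invariant tensor. Detect it by a test with two marked vertices, draw the double edge along the arc, and cut it. This gives a nonzero member of $\Sigma$. By Lemmas 9 and 10, $\Sigma$ contains some $Q=Q_a$, and all its nonzero members have the same image $U=a^\perp$. Work in an eigenbasis of $a$. The group $H$ permutes the two coordinate lines.

Suppose a left signature $f$ has a nonzero middle entry. Its contraction $f'$ with $[0,1,0]$ is nonzero. For the left binary $b=[0,1,0]$, the tensor $f'\otimes b$ is invariant. Detect it by a test, restore the two contracted ports of $f$, and remove $b$. This gives $T\in\Sigma^+$ with $Tb\notin U$.

Since $TQ\in\Sigma$, either $T$ maps $U$ isomorphically onto itself or $TU=0$. In the first case $T$ is invertible on $\operatorname{Sym}^2V$. In the second case $T^2$ has rank one. Both have been excluded. Hence $F$ consists of generalized equalities.

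Exchanging the sides leaves $Q$ of the same form and gives the same conclusion for $G$ in the same basis. Condition 3 holds. ∎

## 5. The case with a rank-one matrix

Throughout Sections 5 and 6, $\mathcal S$ has no turn pair, $\Gamma$ contains a rank-one matrix, and the pair has neither type 1 nor type 3. In particular, each side contains a nondegenerate signature. We first show that the available unary factors are basis vectors. We then determine when they can be placed in a planar gadget, and deduce that the pair is exact.

### 5.1 The available unary factors

Write $P_i=e_i\otimes e_i^*$.

**Lemma 11.** *In some basis, $H$ is diagonal, $P_0\in\Gamma$, and every rank-one member of $\Gamma$ is a multiple of a matrix unit. If $H$ is scalar, then also $P_1\in\Gamma$.*

*Proof.* The column factor of a rank-one member of $\Gamma$ is semi-invariant. Since $H$ is reductive, it is diagonalizable. If it is nonscalar, invariant matrices are diagonal, and the assertion follows after naming the basis vectors suitably.

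Suppose $H$ is scalar. Let $\mathcal L$ and $\mathcal R$ be the sets of column and row factors of rank-one members of $\Gamma$. By (2), $\Gamma$ spans all matrices. Hence $\mathcal L$ and $\mathcal R$ span $V$ and $V^*$. Moreover, $uv\in\Gamma$ for every $u\in\mathcal L$ and $v\in\mathcal R$: take $(uv')X(u'v)$ with $X\in\Gamma$ and $v'Xu'\ne0$.

Every invariant product of unaries from $\mathcal L\cup\mathcal R$ lies in $\mathcal S$. To see this, fix $u_0\in\mathcal L$ and $v_0\in\mathcal R$ with $v_0u_0\ne0$. Supply each column $u$ by $uv_0$ and each row $v$ by $u_0v$, placing these matrices side by side. Cancel adjacent spare factors of opposite kinds. What remains is an invariant tensor power of $u_0$ or $v_0$, which Lemma 3 absorbs.

Consequently, a nonzero gadget with equally many inputs and outputs lies in $\mathcal S$ even if it uses extra unaries from $\mathcal L\cup\mathcal R$, provided they all lie in one region. In particular, each nonzero unary contraction of a left signature by members of $\mathcal R$ lies in $\mathcal L$, and conversely. The two sides cannot both have an invertible binary contraction, since these would form a turn pair. Say the right side has none.

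Choose a basis $e_0,e_1$ from $\mathcal L$, and a nondegenerate $g\in G$. Then $g_jg_{j+2}=g_{j+1}^2$ for all $j$. A nonzero middle entry would make $g$ a geometric progression, hence degenerate. So $g$ is a weighted equality. A third direction in $\mathcal L$ would contract it to an invertible binary. Thus $\mathcal L$ has exactly two directions. Contracting $g$ also gives $e_0^*,e_1^*\in\mathcal R$.

If $\mathcal R$ had a third direction, the same argument would give an invertible left binary contraction $b$. Then $b\mathcal R\subseteq\mathcal L$ would have three directions, which is impossible. ∎

Fix this basis. The group $H$ consists of the diagonal matrices $\operatorname{diag}(s,t)$ with $s^xt^y=1$ for all $(x,y)\in L$. Conversely, a character $s^xt^y$ is trivial on $H$ only if $(x,y)\in L$. Since type 3 is excluded, we may assume that some left signature has a nonzero middle entry.

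### 5.2 Pins and their charges

The *pins* are $e_0,e_0^*$, together with $e_1,e_1^*$ if $P_1\in\mathcal S$. Give $e_0^*$ and $e_1^*$ the *charges* $(1,0)$ and $(0,1)$, and give $e_0$ and $e_1$ the opposite charges. A collection of pins is *neutral* if its total charge lies in $L$. This is equivalent to invariance of their product.

A *pinned gadget* is a planar gadget over $\mathcal S$ that also uses pins. Its *regions* are the regions of the disc after erasing the pins and their edges. Its tensor is semi-invariant. If that tensor is nonzero, it is invariant exactly when the total charge is neutral. So when the tensor is nonzero and invariant, neutrality of one region follows from neutrality of all the others.

**Lemma 12.**

*(a) A pinned gadget whose regions are all neutral lies in $\mathcal S$.*

*(b) A pinned gadget with one port and neutral inner regions cannot have two nonzero entries.*

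*(c) No signature has two consecutive nonzero entries.*

*(d) If $P_1\notin\mathcal S$, every signature has a nonzero entry at weight zero.*

*Proof.* (a) The pins in a region can be led to a small disc inside it. It therefore suffices to put every neutral product of pins, in any cyclic order, in $\mathcal S$. Some test detects the product of the dual pins. Supply its marked unaries by copies of $P_0$ and $P_1$, leaving the other factors dangling. This gives the desired product in some cyclic order.

It remains to exchange adjacent pins. For $e_i$ and $e_i^*$, contract them and insert $P_i$ in the opposite orientation.

For pins of different values, take a nonzero middle entry $f_q$ of a left signature of arity $p+q$. Attaching projectors to $f$ gives the product of $p$ copies of $e_0$ and $q$ copies of $e_1$ in every order. The dual product is available in some order, and in that order two adjacent pins have different values. Contract all the other ports of the two products. We obtain, up to reflection, the tensor with cyclic order $e_1,e_0,e_1^*,e_0^*$. This is a wire fixed to zero crossing a wire fixed to one. Its rotations and reflections perform all the remaining exchanges.

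(b) A semi-invariant unary with two nonzero entries forces $H$ to be scalar. Place a dangling pin of the opposite kind beside it. The resulting matrix is invariant, so (a) puts it in $\Gamma$. This contradicts Lemma 11.

(c) Consecutive nonzero entries give $(1,-1)\in L$, so $H$ is scalar and all four pins are available. Pinning down to those two entries contradicts (b).

(d) Suppose the first nonzero entry of a signature of arity $n$ has weight $w>0$. Attaching $P_0$ at any $n-w$ ports gives a product of basis vectors containing $e_1$ or $e_1^*$, in any order we choose. Lemmas 3 and 5 give a rank-one member of $\Gamma$ with that factor. By Lemma 11, $H$ is nonscalar, so this matrix is a multiple of $P_1$. ∎

### 5.3 Reduction to exact pairs

**Proposition 13.** *We have $P_1\in\mathcal S$, and the pair is exact.*

*Proof.* If $P_1\in\mathcal S$, then by Lemma 12(c) each nonzero middle entry can be pinned to a multiple of the disequality $[0,1,0]$. If both sides had such an entry, two disequalities with their pins in a common region would form a turn pair. Therefore, if the proposition fails, one of the following holds.

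- *Case I:* $P_1\notin\mathcal S$.
- *Case II:* $P_1\in\mathcal S$, all right signatures are generalized equalities, and some left signature has a nonzero middle entry and a second nonzero entry.

In either case, some left signature $f$ of arity $n$ has successive nonzero entries at weights $w$ and $w+\delta<n$. In Case I we take $w=0$, by Lemma 12(d). In Case II we may first have to exchange the values zero and one.

Pin $f$ to a left weighted equality of arity $\delta$. This uses at least one pin $e_0^*$, and uses $e_1^*$ exactly when $w>0$. There is also a right weighted equality of some arity $k$. In Case I, obtain it from a nondegenerate right signature using pins $e_0$. In Case II it belongs to $G$.

*Equalities of a common arity.* Run the subtractive Euclidean algorithm on these two equalities. At each step, attach all ports of the smaller to consecutive ports of the larger, next to the region containing its pins. We obtain left and right weighted equalities of arity $r=\gcd(\delta,k)$. Each has all its pins in one outer region, and the ports of the left one still belong to a pinned copy of $f$.

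Lemma 12(b) excludes $r=1$. If $r=2$, then $(2,-2)\in L$ and the two equalities form a turn pair. Hence $r\ge3$.

*Moving charges.* Join the two equalities by $r-1$ edges, keeping all pins on one side. This gives an invertible diagonal matrix $Y\in\mathcal S$. Its output belongs to a copy of $f$. Since $f$ is symmetric, any one of its pins can be moved to the other side of that output.

Following the modified gadget by $Y^{-1}$ gives an identity wire with charges $z$ and $-z$ modulo $L$ on its two sides. Here $z$ is the charge of the moved pin. Let $L'$ be generated by $L$ and $(1,0)$, and also by $(0,1)$ if $w>0$. By inserting such wires along a spanning tree of the regions, we strengthen Lemma 12(a) as follows:

> A pinned gadget with neutral total charge lies in $\mathcal S$ if all its regions but one have charge in $L'$.

We also need a right weighted equality $g'$ of arity $\delta$. Given a right equality, attach a left $r$-ary equality by one edge. Attach its other ports to two new right $r$-ary equalities, using $1$ and $r-2$ edges. The arity increases by $r$. Repetition gives $g'$, and every pin used has charge in $L'$.

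*Case II.* Join two copies of $g'$ through $\delta-1$ parallel left disequalities pinned from $f_{w+\delta}$. The result is a right disequality. If $w>0$, then $L'=\mathbb Z^2$ and the positions of the pins do not matter.

If $w=0$, then $(0,\delta)\in L'$ and each disequality has $\delta-1$ pins $e_1^*$. Let the $i$th disequality put $i-1$ of them to its west and $\delta-i$ to its east. The western region receives none, and each region between two disequalities receives $\delta$.

In both situations, place one further left disequality to the east, with its pins facing the gadget. This is a turn pair in $\mathcal S$, a contradiction.

*Case I.* Every pin now has charge in $L'$, and $H$ is nonscalar. Normalize $f_0=1$ and $g'=[1,0,\ldots,0,\zeta]$, and put $\rho=f_\delta\zeta$. Joining the two equalities of arity $\delta$ by $\delta-1$ edges gives $\operatorname{diag}(1,\rho)\in\mathcal S$.

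Pin $f$ to $h=[1,0,\ldots,0,f_\delta,0]$, of arity $\delta+1$. Take copies $x,y,s_1,\ldots,s_{\delta-1}$ of $g'$ and copies $h_1,\ldots,h_\delta$ of $h$. Join $h_i$ once to each of $x$ and $y$, by $i-1$ edges to $s_{i-1}$, and by $\delta-i$ edges to $s_i$. This closed network is planar: the $h_i$ and $s_i$ form a path, with $x$ above it and $y$ below.

Its nonzero assignments are easy to list.

- If $x=y=0$, every $s_i$ is zero, and the weight is one.
- If $x\ne y$, every $s_i$ is one, and the weight is $\rho^\delta$.
- If $x=y=1$, the input of $h_1$ has weight $2$ or $\delta+1$. Since $\delta\ge3$, this contributes zero.

The existence of a nonzero term shows that the total charge is neutral. Cutting an edge at $s_1$ therefore gives an invariant matrix, namely $\operatorname{diag}(1,2\rho^\delta)\in\mathcal S$. The numbers $\rho$ and $2\rho^\delta$ cannot both be roots of unity. Interpolation gives $P_1\in\mathcal S$, again a contradiction. ∎

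## 6. Exact pairs

We keep the assumptions of Section 5 and prove that condition 8 holds. Each way of violating it produces the same forbidden structure.

A *frame* is a connected closed pinned network with the following properties.

- Apart from pins, its vertices are weighted equalities of the pair and at least one exact vertex.
- Every exact vertex is pinned to a disequality.
- Every face is neutral.
- Some assignment has nonzero weight.

Complementing that assignment on the unpinned edges gives the only other assignment of nonzero weight.

**Lemma 14.** *There is no frame.*

*Proof.* Delete one disequality from a frame. If this disconnects the frame, either part contradicts Lemma 12(b). Otherwise we obtain an invertible antidiagonal right binary $c$ with neutral inner regions.

Let $b$ be a left disequality with all its pins on the east, and let $e=|\mathbb Z^2/L|$. Form a vertical chain $c,b,c,\ldots,b,c$ with $e$ identically oriented copies of $c$. Its western charge is $e$ times that of $c$, so it is neutral. Place another left disequality to the east, with its pins facing the chain. The resulting tensor is invariant. By Lemma 12(a), it is a turn pair in $\mathcal S$. ∎

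**Lemma 15.** *The pair is rigid.*

*Proof.* Suppose a connected planar instance with an exact vertex has two nonzero assignments $\sigma\ne\tau$. By connectivity, they differ on an edge at some exact vertex.

Cut every edge on which they agree, and end its two halves with the corresponding pins. These two pins have opposite charges and lie in the same face. Delete each vertex that now has only pins, together with those pins, whose total charge lies in $L$. Every face remains neutral. Each remaining equality is weighted and has kept all its edges.

A remaining exact vertex of shape $(p,q)$ has $2j$ unpinned edges, and exactly $j$ of them have $\sigma$-value one. If $j\ge2$, choose two cyclically adjacent ones with different $\sigma$-values. Let $(x,y)$ be the charge in the corner between them.

Split the vertex into two copies of the same signature. The new copy takes these two edges and the pins between them. On its other side it receives pins of charge $(p-1-x,q-1-y)$. The old copy receives pins of charge $(x+1,y+1)$ in the vacated positions. The gap between the copies merges the two neighboring faces and adds the charge $(p,q)\in L$. So faces stay neutral, and $\sigma$ still has nonzero weight.

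Repeat until every exact vertex is a disequality. Each connected component has a nonzero assignment, so its total charge is neutral. Deleting all components except one with an exact vertex therefore leaves a frame. This contradicts Lemma 14. ∎

**Lemma 16.** *Every weighted equality in $G$ has arity greater than $2J$.*

*Proof.* Suppose one has arity $m\le2J$. By Lemma 12(c), $m\ge2$. Choose a progression $z,z+\gamma,\ldots$ of length $\lceil m/2\rceil$ in $C$, and put $e=|\mathbb Z^2/L|$.

Arrange $2e$ copies of the equality in a cycle. Join consecutive copies alternately through $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ parallel disequalities. By the definition of $C$, the $i$th disequality of a bundle, counted from the inside, can be given inner charge $z+(i-1)\gamma$ modulo $L$. Its outer charge is then $-z-i\gamma$.

The faces within a bundle are neutral. The two remaining faces have charges $2ez$ and $-2ez-em\gamma$, which are also neutral. Alternating zero and one around the cycle gives a nonzero assignment. This is a frame, contrary to Lemma 14. ∎

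## 7. Complete coverage

### 7.1 Proof of Theorem A

The upper bounds were proved in Section 1.6. For hardness, pass to a limit with closed orbit.

(a) If $\mathcal S$ contains a turn pair, Lemma 6 and Theorem 1 give hardness or one of the types 2–7. Suppose it does not. If $\Gamma$ has no rank-one matrix, Proposition 7 gives hardness or type 2 or 3. If $\Gamma$ has a rank-one matrix and types 1 and 3 fail, Proposition 13 and Lemmas 15 and 16 give type 8.

(b) On general graphs, a crossing of two wires is an available invariant tensor. Add it to the generators of $\mathcal S$. All the arguments remain valid, and Lemma 6 now reduces from $\operatorname{Holant}(F\cup G)$. A turn pair therefore gives hardness or one of the types 2–5.

The exact case now always supplies a turn pair. Join two right weighted equalities of arity $m$ through $m-1$ left disequalities, and place one more left disequality beside them. Use crossings to bring all pins to one region, and apply Lemma 12(a). The remaining branches give hardness or types 1–3. ∎

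### 7.2 Coverage table

| Branch on the closed orbit | Result used | Outcome other than planar hardness |
|---|---|---|
| A turn pair exists | Lemma 6, Theorem 1 | Types 2–7 |
| No turn pair and no rank-one matrix | Proposition 7 | Types 2, 3 |
| No turn pair, but a rank-one matrix | Proposition 13, Lemmas 15 and 16 | Types 1, 3, 8 |

## 8. The role of the bipartition

Conditions 2–7 all come from the ordinary classification. The following example shows that Theorem B goes beyond it, and that the algorithm needs both planarity and the bipartition.

**Example 17 (exactly two out of five).** *If $f$ is exact of shape $(p,q)$ with $p\ne q$, then $\operatorname{Pl\text{-}Holant}(f\mid=_k)$ is in FP for every $k\ge14pq$.*

*For $f=[0,0,1,0,0,0]$, this problem is #P-hard for $3\le k\le8$ and is in FP for $k\ge28$. For every $k\ge3$, the pair has none of the types 1–7, and both $\operatorname{Holant}(f\mid=_k)$ and the ordinary problem $\operatorname{Pl\text{-}Holant}(\{f,=_k\})$ are #P-hard.*

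*Proof.* The map $(x,y)\mapsto qx-py\pmod k$ vanishes on $L$. It sends $\gamma$ to $q-p\ne0$ and sends $C$ into an interval of length $2pq-p-q$. For $k\ge14pq$, a progression in this interval cannot wrap around. Hence $J\le2pq$, and Theorem B applies.

For the shape $(3,2)$, the image of $C$ is $\{-3,-1,0,1,2,4\}$ and the image of $\gamma$ is $-1$. Thus $J=4$ for $k\ge28$, and Theorem B applies again. By (1), $J\ge4$ for every $k$, so condition 8 fails for $k\le8$. This holds in every basis that makes the pair exact, since $=_k$ determines the two coordinate lines when $k\ge3$.

For $k\ge3$ the orbit is closed. Indeed, $=_k$ has no repeated linear factor, so the description in Section 1.1 would require $\theta\ge2/3$. Then $f$ would have a linear factor of multiplicity at least four, whereas its multiplicities are three and two.

Both signatures are nondegenerate, which excludes type 1. The binary contractions of $f$ span a three-dimensional space. Every signature allowed by conditions 2–7 satisfies a second-order recurrence, so its binary contractions span at most two dimensions. Theorems A and 1 give the hardness assertions. ∎

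## References

1. Y. Liu. *A Dichotomy for Cubic Bipartite Holant Problems with Complex Algebraic Weights*. arXiv:2609.33473 (2026).
2. L. G. Valiant. *Holographic Algorithms*. SIAM Journal on Computing 37, 1565–1594 (2008).
3. J.-Y. Cai, Z. Fu, H. Guo, T. Williams. *A Holant Dichotomy: Is the FKT Algorithm Universal?* FOCS 2015; arXiv:1505.02993. Journal version in Theory of Computing Systems 66 (2022).
4. J.-Y. Cai, H. Guo, T. Williams. *A Complete Dichotomy Rises from the Capture of Vanishing Signatures*. SIAM Journal on Computing 45 (2016); arXiv:1204.6445.
5. J.-Y. Cai, A. Z. Fan. *Planar 3-way Edge Perfect Matching Leads to A Holant Dichotomy*. arXiv:2303.16705 (2023).
6. A. Z. Fan, J.-Y. Cai. *Dichotomy Result on 3-Regular Bipartite Non-negative Functions*. Theoretical Computer Science 949, 113745 (2023).
7. J.-Y. Cai, A. Z. Fan, Y. Liu. *Bipartite 3-Regular Counting Problems with Mixed Signs*. Journal of Computer and System Sciences 135, 15–31 (2023).
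8. C. Liu, B. Meng, J. Wang. *A Full Complexity Dichotomy for Complex-Valued Boolean Holant Problems*. arXiv:2610.00081 (2026).
9. Y. Zhou. *A Dichotomy for Complex-Valued Holant Problems on Every Finite Domain*. arXiv:2612.25884 (2026).
10. J.-Y. Cai, B. Young. *Vanishing Signatures, Orbit Closure, and the Converse of the Holant Theorem*. arXiv:2509.10991 (2025).
11. J. Baik, E. M. Rains. *Algebraic Aspects of Increasing Subsequences*. Duke Mathematical Journal 109, 1–65 (2001).
12. K. N. Raghavan, P. Samuel, K. V. Subrahmanyam. *RSK Bases and Kazhdan–Lusztig Cells*. arXiv:0902.2842 (2009).
13. V. L. Popov, E. B. Vinberg. *Invariant Theory*. In Algebraic Geometry IV, Springer (1994).
14. D. Vertigan. *The Computational Complexity of Tutte Invariants for Planar Graphs*. SIAM Journal on Computing 35, 690–712 (2005).
15. J.-Y. Cai, Z. Fu. *Holographic Algorithm with Matchgates Is Universal for Planar #CSP over Boolean Domain*. arXiv:1603.07046 (2016).
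16. J.-Y. Cai, A. Fan, S. Shao, Z. Tang. *New Planar Algorithms and a Full Complexity Classification of the Eight-Vertex Model*. arXiv:2602.11292 (2026).
17. C. Liu, B. Meng. *A Dichotomy for Planar Graph Homomorphisms with Nonnegative Weights*. arXiv:2610.05412 (2026).
18. *Tractability of Planar Counting Problems Is Undecidable on Small Domains*. arXiv:2612.20631 (2026).
19. J. Lin, H. Wang. *The Complexity of Boolean Holant Problems with Nonnegative Weights*. SIAM Journal on Computing 47 (2018).
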